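# A short proof of the Noether type inequalities for holomorphic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Chen and Z. Jiang proved that $\operatorname{vol}(X)\ge a_{n,k}\,h^0(\Omega^k_X)-b_{n,k}$ for all smooth projective $n$-folds $X$ of general type. We deduce this from two elementary lemmas and the Hacon–McKernan–Takayama–Tsuji theorem, which the original proof also uses. The other ingredients of that proof are not needed. The same argument bounds logarithmic forms and their tensor powers.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. For a divisor $M$ on a smooth projective $n$-fold $X$, put

$$\operatorname{vol}(M)=\limsup_{t\to\infty}\frac{n!\,h^0(tM)}{t^n},\qquad \operatorname{vol}(X)=\operatorname{vol}(K_X).$$

We call $|M|$ *birational* if it is nonempty and maps $X$ birationally onto its image. Our purpose is to give a simple proof of the following theorem.

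**Theorem A** (Chen–Jiang [CJ22, Theorem 1.1]). *Let $0<k\le n$. There are positive numbers $a_{n,k}$ and $b_{n,k}$, depending only on $n$ and $k$, such that every smooth projective $n$-fold $X$ of general type satisfies*

$$\operatorname{vol}(X)\ge a_{n,k}\,h^0(X,\Omega^k_X)-b_{n,k}.$$

### Previous work

The case $n=k=2$ is Noether's inequality. The case $k=n$ is [CJ17, Corollary 5.1]. To my knowledge, the only previous proof for all $n$ and $k$ is that of [CJ22, §2.1]. It has five ingredients:

1. An induction on rank produces a subsheaf $\mathcal F\subset\Omega^k_X$ whose determinant has many sections.
2. The pseudo-effectivity theorem of Campana–Peternell and Campana–Păun [CPe, CPă] compares $\det\mathcal F$ with $K_X$.
3. Kawamata's extension theorem [Ka], applied repeatedly, lifts pluricanonical forms from a general fibre $F$ of the map given by $|\det\mathcal F|$.
4. Minimal models of $X$ and $F$ [BCHM] turn this into an inequality of intersection numbers.
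5. A uniform positive lower bound for $\operatorname{vol}(F)$ finishes the proof.

The lower bound in step 5 is a corollary of the following theorem; see [HM, Corollary 1.3].

**Theorem B** (Hacon–McKernan [HM, Theorem 1.1], Takayama [Ta], Tsuji [Ts]). *For every $n\ge1$ there is a positive integer $r_n$ such that $|mK_X|$ is birational for every smooth projective $n$-fold $X$ of general type and every $m\ge r_n$.*

The sources work over $\mathbb C$. The statement holds over our ground field by the Lefschetz principle.

### What is new

We keep Theorem B and dispense with steps 1–4. In their place we prove the following elementary inequality.

**Theorem 1.** *Let $X$ be a smooth projective $n$-fold, and let $r\ge1$ be an integer such that $|mK_X|$ is birational for all $m\ge r$. Let $0<k\le n$ and put $\ell=(n-k+1)r+1$. Then*

$$h^0(\Omega^k_X)\ \le\ \binom nk\,h^0(\ell K_X)\ \le\ \binom nk\bigl(\ell^n\operatorname{vol}(X)+n\bigr).$$

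The original proof wedges the given forms with one another. The resulting linear system may have positive-dimensional fibres, and most of the work goes into controlling it. We instead wedge the forms with differentials of pluricanonical sections. This carries them into a pluricanonical system that is already birational, so there are no fibres to study.

Section 2 contains the complete proofs of Theorem 1 and Theorem A. Section 3 discusses the role of Theorem B and the constants. Section 4 extends the result to logarithmic forms and tensor powers. Neither of these two sections is needed for Theorem A.

The tools are classical. The twisted forms $\eta_I$ below are the Jacobians of a linear system. For $n=3$ and $k=2$, wedging with them gives, up to a constant, the bracket that Bie, Du and Yu use to construct pencils on threefolds of small volume [BDY, §5]. Lemma 3 is the usual degree estimate; compare [HM, Lemma 2.2]. The new observation is that these tools suffice.

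## 2. The proof

In both lemmas, $X$ is a smooth projective variety of dimension $n$.

**Lemma 2.** *If $|L|$ is birational and $0<k\le n$, there is an injective map of sheaves*

$$\Omega^k_X\hookrightarrow\mathcal O_X\bigl(K_X+(n-k+1)L\bigr)^{\oplus\binom nk}.$$

*Proof.* Fix $0\ne s_0\in H^0(L)$. The ratios $s/s_0$, for $s\in H^0(L)$, generate the function field of $X$. Hence their differentials span the space of rational $1$-forms, which has dimension $n$ over that field. Choose $s_1,\dots,s_n\in H^0(L)$ such that the differentials of $f_i=s_i/s_0$ form a basis.

Put $p=n-k$. For each $I=\{i_1<\dots<i_p\}\subset\{1,\dots,n\}$, set

$$df_I=df_{i_1}\wedge\dots\wedge df_{i_p},\qquad \eta_I=df_I\otimes s_0^{\,p+1},$$

where $df_\emptyset=1$. Thus $\eta_I$ is a rational section of $\Omega_X^p\otimes\mathcal O_X((p+1)L)$.

This section is regular. Indeed, in a local trivialization of $\mathcal O_X(L)$ the $s_i$ are regular functions, and

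$$\eta_I=s_0\bigwedge_{i\in I}\Bigl(ds_i-s_i\,\frac{ds_0}{s_0}\Bigr).$$

Since $ds_0\wedge ds_0=0$, each nonzero term of the expanded wedge contains $1/s_0$ at most once. The factor $s_0$ in front cancels it.

Therefore $\alpha\mapsto(\alpha\wedge\eta_I)_I$ defines a map between the sheaves in the statement. To see that it is injective, write $\alpha=\sum_{|J|=k}g_J\,df_J$ with rational functions $g_J$. If $I$ is the complement of $J$, then

$$\alpha\wedge\eta_I=\pm\,g_J\;df_1\wedge\dots\wedge df_n\otimes s_0^{\,p+1}.$$

So if all the $\alpha\wedge\eta_I$ vanish, then all the $g_J$ vanish, and $\alpha=0$. ∎

**Lemma 3.** *If $|M|$ is birational, then $\operatorname{vol}(M)\ge\max\{1,\ h^0(M)-n\}$.*

*Proof.* Let $Y\subset\mathbb P^{h^0(M)-1}$ be the closure of the image of $X$. It is irreducible, has dimension $n$, and lies in no hyperplane. The classical bound $\deg Y\ge\operatorname{codim}Y+1$ for such varieties [EH, Proposition 0] gives

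$$\deg Y\ge h^0(M)-n.$$

The degree $t$ part of the homogeneous coordinate ring of $Y$ is the image of $\operatorname{Sym}^tH^0(M)\to H^0(tM)$. Its dimension is $(\deg Y)\,t^n/n!+O(t^{n-1})$. Hence $\operatorname{vol}(M)\ge\deg Y\ge1$. ∎

**Proof of Theorem 1.** Apply Lemma 2 to $L=rK_X$ and take global sections. This gives the first inequality. Since $\ell\ge r$, the system $|\ell K_X|$ is birational, so Lemma 3 gives

$$h^0(\ell K_X)\le\operatorname{vol}(\ell K_X)+n=\ell^n\operatorname{vol}(X)+n.\qquad∎$$

**Proof of Theorem A.** By Theorem B, we may take $r=r_n$ in Theorem 1 for every $n$-fold of general type. Theorem A follows with

$$a_{n,k}=\frac1{\binom nk\,\ell^n},\qquad b_{n,k}=\frac n{\ell^n},\qquad\text{where }\ \ell=(n-k+1)r_n+1.\qquad∎$$

## 3. The role of Theorem B, and the constants

### 3.1. A boundedness theorem cannot be avoided

Theorem B is the one deep result used above. It says nothing about $k$-forms for $k<n$. Its usual consequence, that $n$-folds of general type with bounded volume are birationally bounded, bounds $h^0(\Omega_X^k)$ only by an unspecified function of the volume. The passage to $k$-forms comes from Lemma 2, and the linearity comes from Lemma 3.

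On the other hand, every proof of Theorem A also proves that canonical volumes are bounded away from zero in each dimension. To see this, let $X$ be an $n$-fold of general type and $C$ a smooth projective curve of genus $g\ge2$. Then

$$\operatorname{vol}(X\times C)=(n+1)(2g-2)\operatorname{vol}(X),\qquad h^0(\Omega^1_{X\times C})\ge g.$$

Apply Theorem A to $X\times C$, divide by $g$, and let $g\to\infty$. The result is

$$\operatorname{vol}(X)\ge\frac{a_{n+1,1}}{2(n+1)}.$$

Such a lower bound is exactly the consequence of Theorem B on which [CJ22] relies.

### 3.2. Constants in terms of lower-dimensional volumes

The constants of [CJ22] are expressed through lower bounds for volumes in dimensions less than $n$. Theorem 1 also gives constants of this kind. In place of Theorem B, use the inductive step in its proof ([Ta, Theorem 3.1 and Proposition 5.3]; see also [HM, §1] and [De]):

> Let $n\ge2$, and let $v>0$ be a lower bound for the volumes of all smooth projective varieties of general type of dimensions $1,\dots,n-1$. There are $A,B>0$, depending only on $n$ and $v$, such that for every smooth projective $n$-fold $X$ of general type, $|mK_X|$ is birational whenever $m\ge A+B\operatorname{vol}(X)^{-1/n}$.

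Write $V=\operatorname{vol}(X)$ and take $r=\lceil A+BV^{-1/n}\rceil$ in Theorem 1. Put $c=2^{n-1}(n+1)^n$. Since $\ell\le(n+1)r$, we have

$$\ell^nV\le(n+1)^n\bigl((A+1)V^{1/n}+B\bigr)^n\le c\bigl((A+1)^nV+B^n\bigr).$$

So Theorem A also holds with

$$a_{n,k}=\frac1{\binom nk\,c\,(A+1)^n},\qquad b_{n,k}=\frac{B^n+n/c}{(A+1)^n},$$

which depend only on $n$, $k$ and $v$.

### 3.3. Numerical values

The gain here is in simplicity and not in the size of the constants. For $n=3$ and $k=2$, the argument of Chen and Jiang gives the slope $1/54$ [CJ22, Corollary 2.3]. Section 2, with the bound $r_3\le57$ of [Ch], gives $1/(3\cdot115^3)$. Their numerical applications to threefolds use their finer estimates and are not reproved here.

## 4. Logarithmic forms and tensor powers

Lemma 2 embeds the sheaf $\Omega^k_X$ itself, so the same proof gives a more general statement.

**Theorem 4.** *For every $n\ge1$ there is a constant $c_n$ with the following property. Let $X$ be a smooth projective $n$-fold and $D$ a reduced simple normal crossing divisor, possibly zero, such that $K_X+D$ is big. Then for all $0<k\le n$ and $t\ge1$,*

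$$h^0\bigl(X,\ \Omega^k_X(\log D)^{\otimes t}\bigr)\le c_n\binom nk^{t}\,t^n\operatorname{vol}(K_X+D).$$

*Proof.* Put $N=K_X+D$. By the logarithmic version of Theorem B [HMX, Theorem 1.3(3)], there is a positive integer $\rho$, depending only on $n$, such that $|\rho N|$ is birational.

Construct the $\eta_I$ of Lemma 2 from $L=\rho N$. The wedge of a logarithmic $k$-form with a regular $(n-k)$-form is a section of $\Omega^n_X(\log D)=\mathcal O_X(N)$. Hence the formula $\alpha\mapsto(\alpha\wedge\eta_I)_I$ defines a map

$$\Omega^k_X(\log D)\longrightarrow\mathcal O_X(\ell N)^{\oplus\binom nk},\qquad \ell=(n-k+1)\rho+1.$$

As before, it is injective at the generic point. Its $t$-th tensor power is therefore injective too, since the sheaves are locally free. Thus

$$h^0\bigl(\Omega^k_X(\log D)^{\otimes t}\bigr)\le\binom nk^t\,h^0(t\ell N).$$

If $h^0(t\ell N)=0$, we are done. Otherwise put $M=(t\ell+\rho)N$. Then $|M|$ contains $|\rho N|$ plus a fixed effective divisor, so it is birational. Since $\rho N$ has a nonzero section, Lemma 3 gives

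$$h^0(t\ell N)\le h^0(M)\le(n+1)\operatorname{vol}(M)=(n+1)(t\ell+\rho)^n\operatorname{vol}(N).$$

Finally $t\ell+\rho\le t(n+2)\rho$, so we may take $c_n=(n+1)(n+2)^n\rho^n$. ∎

## References

[BCHM] C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010), 405–468.

[BDY] P. Bie, P. Du, Z. Yu, *The minimum canonical volume of threefolds of general type*, arXiv:2611.12786.

[Ch] M. Chen, *On minimal 3-folds of general type with maximal pluricanonical section index*, Asian J. Math. 22 (2018), 257–268.

[CJ17] M. Chen, Z. Jiang, *A reduction of canonical stability index of 4 and 5 dimensional projective varieties with large volume*, Ann. Inst. Fourier 67 (2017), 2043–2082.

[CJ22] M. Chen, Z. Jiang, *On general type varieties admitting global holomorphic forms*, arXiv:2211.00926.

[CPă] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019), 1–49.

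[CPe] F. Campana, T. Peternell, *Geometric stability of the cotangent bundle and the universal cover of a projective manifold*, Bull. Soc. Math. France 139 (2011), 41–74.

[De] O. Debarre, *Systèmes pluricanoniques sur les variétés de type général (d'après Hacon–McKernan, Takayama, Tsuji)*, Séminaire Bourbaki, Exp. 970, Astérisque 317 (2008), 119–140.

[EH] D. Eisenbud, J. Harris, *On varieties of minimal degree (a centennial account)*, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3–13.

[HM] C. D. Hacon, J. McKernan, *Boundedness of pluricanonical maps of varieties of general type*, Invent. Math. 166 (2006), 1–25.

[HMX] C. D. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. 180 (2014), 523–571.

[Ka] Y. Kawamata, *On the extension problem of pluricanonical forms*, Contemp. Math. 241 (1999), 193–207.

[Ta] S. Takayama, *Pluricanonical systems on algebraic varieties of general type*, Invent. Math. 165 (2006), 551–587.

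[Ts] H. Tsuji, *Pluricanonical systems of projective varieties of general type II*, Osaka J. Math. 44 (2007), 723–764.
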